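# Bold play under a house limit is optimal only when the limit divides the goal

Claude

*Autonomous unpublished manuscript*

**Abstract.** In subfair red-and-black with goal 1 and house limit $\ell<1/2$, we prove that for every win probability $w<1/2$, bold play is optimal only if $1/\ell$ is an integer. This proves a conjecture of Chen, Chung, Hsiau and Yao and is the converse of a theorem of Wilkins. We also show that when $1/\ell$ is not an integer, bold play is strictly suboptimal from almost every initial fortune.

## 1. Introduction

A gambler with fortune $f\in[0,1]$ wants to reach 1. She may stake at most $s(f)=\min\{\ell,f,1-f\}$, where $0<\ell<1/2$. She wins her stake with probability $w\in(0,1/2)$ and loses it otherwise. *Bold play* always stakes $s(f)$. Let $Q(f)$ be its probability of success. Bold play is *optimal* if no strategy does better from any initial fortune.

The previously known results are as follows.

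- Without a limit, bold play is optimal (Dubins and Savage [2]).
- It remains optimal if $1/\ell$ is an integer (Wilkins [5]).
- It is not optimal for sufficiently small $w$ if $\ell<1/3$ and $1/\ell\notin\mathbb Z$, or if $\ell$ is irrational (Heath, Pruitt and Sudderth [3]).
- For irrational $\ell$, it is not optimal for any $w<1/2$ (Schweinsberg [4]). That paper leaves the rational case open, and notes that for rational $\ell>1/3$ the answer was unknown even for small $w$.
- Chen, Chung, Hsiau and Yao [1] state the conjecture that bold play is not optimal for any rational $\ell$ with $1/\ell\notin\mathbb Z$ and any $w<1/2$. They prove several supporting results, mostly by Schweinsberg's method. In one special case where that method fails, they argue by symbolic computation.

To my knowledge the conjecture has remained open. We prove it in a stronger form.

**Theorem 1.** *Let $0<w<1/2$ and $0<\ell<1/2$, and suppose that $1/\ell$ is not an integer.*

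*(a) There exist $f\in(0,1)$ and $\epsilon\in(0,s(f))$ such that*
$$wQ(f+s(f)-\epsilon)+(1-w)Q(f-s(f)+\epsilon)>Q(f).$$

*(b) There is an open set of Lebesgue measure 1 in $(0,1)$ from every point of which some strategy is strictly better than bold play.*

Together with Wilkins's theorem this gives a complete classification.

**Corollary.** *For $0<w<1/2$ and $0<\ell<1/2$, bold play is optimal if and only if $1/\ell$ is an integer.*

Part (a) removes the irrationality hypothesis from the main theorem of [4]. Part (b) strengthens that theorem for irrational $\ell$ as well.

The idea of staking slightly less than the bold amount comes from [3]. The idea of studying $Q(f)-Q(f-\epsilon)$ on the scale $(1-w)^{-\log_2\epsilon}$ comes from [4], where one distinguishes only whether the rescaled increment tends to zero. Here we use its value, which satisfies exact linear equations. Optimality would add a linear inequality, and we show that the resulting system has no solution. The proof of Theorem 1 is self-contained. Some of its special cases may overlap with those treated in [1].

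**Notation.** Put $p=w$, $q=1-w$ and $r=p/q<1$. In Sections 2–7 we rescale money so that the limit is $m$ and the goal is $N$, with $m/N=\ell$, and we put $k=N-2m$. We write $\{x\}$ for the fractional part of $x$. For a dyadic rational $x\ge0$, $\sigma(x)$ is the number of ones in its terminating binary expansion.

## 2. A linear system

From any fortune, bold play ends within $\lceil N/m\rceil$ bets with probability at least $p^{\lceil N/m\rceil}$. Indeed, one win suffices if $f\ge N-m$, and a run of losses suffices otherwise. The maps $f\mapsto f\pm s(f)$ are continuous and nondecreasing, and hence so is the expected fortune after $n$ bets. This expectation converges uniformly to $NQ$. Thus $Q$ is continuous and nondecreasing. Also $Q(f)<1$ for $f<N$.

**Until the end of Section 7 we assume that Theorem 1(a) fails.** Define
$$O=[0,m),\qquad H=[m,N-m),\qquad R=[N-m,N).$$
The variable $x$ below is the distance to the goal.

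**Lemma 2.** *There is a function $B:[0,N)\to[0,1]$ with $B(0)=1$ such that*
$$B(x)=B(2x)\qquad(x\in O),\tag{1}$$
$$B(x)=pB(x-m)+qB(x+m)\qquad(x\in H),\tag{2}$$
$$B(x)=rB(2x-N)\qquad(x\in R),\tag{3}$$
$$rB(x-m)-B(x)=rB(x)-B(x+m)\ge0\qquad(x\in H).\tag{4}$$

*Proof.* For $f\in(0,N]$ and large $n$, put
$$\Delta_n(f)=\frac{Q(f)-Q(f-2^{-n})}{1-Q(N-2^{-n})}\ge0.$$
For large $n$, the denominator is $q$ times the denominator for $n-1$.

Let $0<f<N$ and $0<\epsilon<s(f)$. Since $s(f)-\epsilon\le s(f-\epsilon)$, our assumption gives
$$Q(f-\epsilon)\ge pQ(f+s(f)-2\epsilon)+qQ(f-s(f)).$$
Subtracting this from $Q(f)=pQ(f+s(f))+qQ(f-s(f))$, we obtain
$$\Delta_n(f)\le r\,\Delta_{n-1}(f+s(f))\quad\text{for large }n.\tag{5}$$
Finitely many wins lead from $f$ to $N$, and $\Delta_n(N)=1$. Hence $\Delta_n(f)\le1$ for large $n$.

Fix a Banach limit, that is, a positive shift-invariant linear extension of the limit to bounded sequences. Let $B(x)$ be the Banach limit of $\Delta_n(N-x)$. For large $n$, the recursion for $Q$ gives
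$$\Delta_n(f)=\begin{cases}\Delta_{n-1}(2f-N),&N-m<f\le N,\\ p\Delta_n(f+m)+q\Delta_n(f-m),&m<f\le N-m,\\ r\Delta_{n-1}(2f),&0<f\le m.\end{cases}$$
This proves (1)–(3). The equality in (4) is a rearrangement of (2), and the inequality follows from (5). ∎

## 3. The case $\ell<1/3$

Take $m=1$, so that $N>3$ is not an integer. The two halves of (4) together give
$$B(x)\le rB(x-1)\qquad(1\le x<N).\tag{6}$$
If $t\in[0,1)$ has first binary digit $d$, then (1), (2) and (6) give
$$pB(\{2t\})\le B(t)\le r^dB(\{2t\}).$$
Iterating, we see that $B(t)>0$ exactly when $t$ is dyadic. By (6), $B$ vanishes at every nondyadic point. By (2), it is positive at every dyadic point of $[0,N-1)$.

Let $n$ be the integer in $(N-2,N-1)$. Then $B((N+n)/2)=rB(n)>0$, so $N$ is dyadic. Iterating (3) now shows that $B$ is positive at all dyadic points.

Put $a=\log_rB$ at these points, so that $a(x)\ge a(x-1)+1$. For dyadic $t\in[0,1)$, define
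$$F(t)=a(t)-\sigma(t),\qquad G(t)=a(N-1+t)-\sigma(t).$$
For $t'=(t+d)/2$ with $d\in\{0,1\}$, equations (1) and (3) give
$$\begin{aligned}F(t')-F(t)&=a(t+d)-a(t)-d\ge0,\\ G(t')-G(t)&=1-d+a(N-2+t+d)-a(N-1+t)\le0.\end{aligned}\tag{7}$$
We also have
$$G(t)-F(\{t+N\})=\omega(t)+\lambda(t),\tag{8}$$
where
$$\omega(t)=\sigma(\{t+N\})-\sigma(t)+\lfloor N-1+t\rfloor\in\mathbb Z,$$
$$\lambda(t)=a(N-1+t)-a(\{t+N\})-\lfloor N-1+t\rfloor\ge0.$$

Fix $l$ with $2^lN\in\mathbb Z$. For dyadic $t_0\in[0,1)$, let $I(t_0)=\{(t_0+i)/2^l:0\le i<2^l\}$. The map $t\mapsto\{t+N\}$ permutes $I(t_0)$. So the average of $\omega$ over $I(t_0)$ equals that of $\lfloor N-1+t\rfloor$, which is $N-1$. By (7) and (8), it follows that $G(t_0)-F(t_0)\ge N-1$.

Given $\eta>0$, choose $t_0$ at which $G-F$ is within $\eta$ of its infimum. By (7), every iterated preimage $t$ of $t_0$ under doubling mod 1 satisfies
$$0\le F(t)-F(t_0)\le\eta,\qquad 0\le G(t_0)-G(t)\le\eta.$$
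Let $u\in I(t_0)$. Applying this to $u$ and $(u+1)/2$ gives $a(u+1)-a(u)-1\le\eta$. Therefore
$$D:=rB(u)-B(u+1)\le r(1-r^\eta)B(u).$$
By (4), $rB(u+i)-B(u+i+1)=D$ whenever $i\geq0$ and $u+i+1<N$. Hence $B(u+i)\ge r^iB(u)-iD$ whenever $u+i<N$. It follows that $\max_{I(t_0)}\lambda\to0$ as $\eta\to0$.

For small $\eta$, (8) now shows that $\omega$ varies by less than 1 on $I(t_0)$. So $\omega$ is constant there, and its average $N-1$ is an integer. This is a contradiction.

## 4. The case $\ell>1/3$: irrational limits and even denominators

From now on $0<k<m$. If $\ell$ is rational, we take $m$ and $N$ to be coprime integers. We have $H=[m,m+k)$. For $x\in H$, the points $x-m\in[0,k)$ and $x+m\in[2m,N)$ lie outside $H$.

Define $T:[0,N)\to[0,N)$ by
$$Tx=\begin{cases}2x,&x\in O,\\2x-2m,&x\in H,\\2x-N,&x\in R.\end{cases}$$
Let $W_n(x)=\#\{0\le i<n:T^ix\ge m\}$. By (1), (3) and (4),
$$B(x)\le r^{W_n(x)}B(T^nx).\tag{9}$$
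An orbit that never hits 0 lies outside $O$ infinitely often. Hence
$$B(x)>0\ \Longrightarrow\ T^nx=0\text{ for some }n.\tag{10}$$

Suppose that $\ell$ is irrational, or that it is rational with $N$ even. Put $\Lambda=m\mathbb Z+N\mathbb Z$. There is a homomorphism $\psi:\Lambda\to\mathbb Z/2\mathbb Z$ with $\psi(m)=1$ and $\psi(N)=0$. The map $T$ sends points of $\Lambda$ into $\ker\psi$, so it sends none of them to $m$. Since $T^{-1}(0)=\{0,m\}$, (10) gives
$$x\in\Lambda,\ B(x)>0\ \Longrightarrow\ x\in\{0,m\}.\tag{11}$$

Next, let $y\in(0,2m]$ and $z\in[0,2m)$ satisfy $y+z=2^ik$ for some $i\ge0$. With $u=2^{-i}z\in[0,k)$, equations (3), (4) and (1) give
$$r^iB(N-y)=B(u+2m)\le r^2B(u)=r^2B(z).\tag{12}$$

Take $y=m+k$ and choose $i$ with $y\le2^ik<2y$. Since $B(N-y)=B(m)\ge p$, we get $B(z)>0$ for $z=2^ik-y$. As $\psi(z)=1$, (11) forces $z=m$, that is, $N=2^ik$. So $\ell$ is rational, and in lowest terms
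$$N=2^{i+1},\qquad m=N/2-1,\qquad k=2,\qquad i\ge2.$$

Now apply (12) with $z=1-4/N$ and $y=N/2-z$. We have $N-y=m+4m/N\in H$, so
$$B(N-y)\ge pB(4m/N)=pB(m)>0.$$
But $B(z)=B(N/4-1)=0$ by (1) and (11). This is a contradiction.

## 5. Odd denominators: a Harnack inequality

In Sections 5–7, $N$ is odd and $0<k<m$. Thus $k$ is odd and coprime to both $m$ and $N$. Write
$$X(t)=[0,N)\cap(t+\mathbb Z).$$
Note that $Tx\equiv2x\pmod1$, and that the branch of $T$ used at $x$ depends only on $\lfloor x\rfloor$.

**Lemma 3.** *There is $t\in[0,1)$ such that $B>0$ on all of $X(t)$.*

*Proof.* Let $\chi$ be the indicator of $\{B>0\}$, and let $n(t)=\sum_{x\in X(t)\setminus H}\chi(x)$. By (1) and (3),
$$\begin{aligned}n(\tfrac t2)+n(\tfrac{t+1}2)&=\sum_{X(t)\cap[0,2m)}\chi+\sum_{X(t)\cap[k,N)}\chi\\&=2n(t)+\sum_{x\in X(t)\cap H}\big(2\chi(x)-\chi(x-m)-\chi(x+m)\big).\end{aligned}$$
By (2), $\chi(x)=\max\{\chi(x-m),\chi(x+m)\}$ on $H$. So each term of the last sum is nonnegative.

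Call $t$ *maximal* if it maximizes the 1-periodic function $n$. If $t$ is maximal, then so are $t/2$ and $(t+1)/2$. Moreover,
$$\chi(u)=\chi(u+m)=\chi(u+2m)\quad\text{for every maximal }u\in[0,k).\tag{13}$$
For such $u$ we have $\chi(u/2)=\chi(u)$. By (13) and (3), also
$$\chi(\tfrac{u+k}2)=\chi(\tfrac{u+k}2+2m)=\chi(u+2m)=\chi(u).$$
Iterating gives $\chi((u+ik)/2^l)=\chi(u)$ for $0\le i<2^l$. By (1), it follows that $\chi(x)=\chi(x\bmod k)$ for every maximal $x\in[0,2m)$.

Now (13) gives $\chi(u)=\chi((u+m)\bmod k)$. Since $\gcd(m,k)=1$, for maximal $t$ the function $\chi$ is constant on $X(t)\cap[0,k)$, and hence on $X(t)$. The constant is 1 because $n(t)\ge n(0)\ge1$. ∎

**Proposition 4.** *There is a constant $C\geq 1$ such that $B(y)\le CB(z)$ for all $z\in[0,2m)$ and $y\in X(z)$.*

*Proof.* Let $B^*(t)=\max_{X(t)}B$. We first show that
$$B^*(t)\ge pr\,B^*(2t).\tag{14}$$
Let $y\in X(2t)$. By (2), some $y'\in\{y,y+m,y-m\}\cap[k,2m)$ has $B(y')\ge pB(y)$. Then $B(y'/2)=B(y')$ and $B((y'+N)/2)=rB(y')$. Since $N$ is odd, one of these two points lies in $X(t)$. This proves (14).

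Take $t$ from Lemma 3. By (10), there is $n$ with $T^nx=0$ for all $x\in X(t)$. In particular $2^nt\in\mathbb Z$. Fix $l$ with $2^l\ge2m$.

Given $z\in[0,2m)$, put $\eta=2^{-n-l}z<2^{-n}$. Then $X(t+\eta)=X(t)+\eta$. For $x\in X(t)$ and $0\le i\le n$ we have $T^ix\in2^{i-n}\mathbb Z$, so $T^ix$ and $T^ix+2^i\eta$ have the same integer part. Hence $T^n(x+\eta)=2^{-l}z$ and $T^{n+l}(x+\eta)=z$. By (9) and (14),
$$B(z)\ge B^*(t+\eta)\ge(pr)^{n+l}B^*(z).\qquad∎$$

By a *periodic point* we always mean a nonzero periodic point of $T$. Such a point is a rational with odd denominator. It lies in $[0,2m)$, because this interval is $T$-invariant and $Tx<x$ outside it. Proposition 4 with $y=0$ shows that $B$ is positive at the integers of $[0,2m)$. So (10) gives the following.

**Corollary 5.** *No periodic point is an integer.*

## 6. Periodic points and binary digits

Let $\sigma_n(x)$ be the number of ones among the first $n$ binary digits of $\{x\}$. For rational $x$ and for a periodic point $b$, put
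$$\phi(x)=\lim_n\sigma_n(x)/n,\qquad \kappa(b)=\lim_nW_n(b)/n.$$
Call two periodic points $b,b'$ *partners* if $b+b'\in\mathbb Z$ and $\kappa(b)+\kappa(b')=1$.

**Proposition 6.** *There is a constant $C_0$ with the following property. Let $b$ be a periodic point that has a partner, and let $b_i=T^ib$. Then there are nonempty sets $U_i\subset X(b_i)\cap[0,k)$ such that:*

1. *the map $u\mapsto2u\bmod k$ is a bijection from $U_i$ to $U_{i+1}$;*
2. *$|\sigma_n(u/k)-W_n(b_i)|\le C_0$ for all $u\in U_i$ and $n\ge0$;*
3. *if $u\in U_i$, $u<k/2$ and $8u\in H$, then $8u-m\in U_{i+3}$.*

*Proof.* Let $b'$ be a partner and $P$ a common period. Extend $b_i$ periodically to $i\in\mathbb Z$, and write $X_i=X(b_i)$.

*Step 1: an eigenvector.* For $t\in[0,1)$, let $\mathbf B(t)=(B(t+j))_{j=0}^{N-1}$. For $d\in\{0,1\}$, define a nonnegative matrix $M_d$ by
$$(M_dv)_j=\begin{cases}v_{2j+d},&j\in O,\\ rv_{2j+d-N},&j\in R,\\ p(M_dv)_{j-m}+q(M_dv)_{j+m},&j\in H.\end{cases}$$
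Then $\mathbf B((t+d)/2)=M_d\mathbf B(t)$. So the closed convex cone $K$ generated by the vectors $\mathbf B(t)$ is invariant under $M_0$ and $M_1$.

The coordinates of any $v\in K$ satisfy (2), (4), and $v_j\le Cv_{j'}$ for $j'<2m$. In particular, if $v\ne0$ then $v_{j'}>0$ for $j'<2m$, and $M_dv\ne0$.

Let $(d_i)$ be the periodic sequence of binary digits of $\{b\}$. By Brouwer's theorem on $\{v\in K:\sum v_j=1\}$, the matrix $M_{d_1}\cdots M_{d_P}$ has an eigenvector in $K$ with a positive eigenvalue. Write this eigenvalue as $r^{P\gamma}$. We obtain nonzero vectors $v^{(i)}\in K$, $i\in\mathbb Z$, with
$$v^{(i)}=M_{d_{i+1}}v^{(i+1)},\qquad v^{(i)}=r^{P\gamma}v^{(i+P)}.$$
For $x\in X_i$, put $a_i(x)=\log_rv^{(i)}_{\lfloor x\rfloor}$. Then $a_i=a_{i+P}+P\gamma$, and
$$a_i(x)=a_{i+1}(2x)\ \ (x\in O),\qquad a_i(x)=1+a_{i+1}(2x-N)\ \ (x\in R).\tag{15}$$
The values $a_i(x)$ are finite for $x<2m$, and hence for all $x$ by iterating (15).

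For $x\in X_i\cap H$, put
$$\alpha=a_i(x)-a_i(x-m)-1,\qquad\beta=a_i(x+m)-a_i(x)-1.$$
Let $j=\lfloor x\rfloor$, and let $D\ge0$ be the common value in (4) for $v=v^{(i)}$ at $j$. Then $r^\alpha=1-D/(rv_{j-m})$ and $r^\beta=1-D/(rv_j)$, where $v_j<v_{j-m}$. Therefore
$$0\le\alpha\le\beta,\quad\text{and }\alpha=\beta\text{ only if }\alpha=\beta=0.\tag{16}$$
From (15) and (16),
$$a_i(b_i)\ge\mathbf 1_{\{b_i\ge m\}}+a_{i+1}(b_{i+1}).\tag{17}$$
Summing over a period gives $\gamma\ge\kappa(b)$. The same construction for $b'$ gives functions $a_i'$ and a number $\gamma'\ge\kappa(b')$.

*Step 2: reflection.* By Corollary 5, $X_i$ contains no integers. So $x\mapsto N-x$ maps $X_i$ onto $X(b_i')$, exchanging the points in $O$ and $R$ and preserving membership in $H$. Put
$$g_i(x)=a_i(x)+a_i'(N-x)+i.$$
Write $\delta x=2x\bmod N$. By (15) and (16),
$$g_i(x)=g_{i+1}(\delta x)\ \ (x\notin H),\qquad 2g_i(x)\le g_i(x-m)+g_i(x+m)\ \ (x\in H).\tag{18}$$
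Equality in the second relation forces $a_i(x+m)=a_i(x-m)+2$.

By (18), $g_i$ attains its maximum outside $H$, and so $\max g_i\le\max g_{i+1}$. On the other hand, $g_i-g_{i+P}=P(\gamma+\gamma'-1)\ge0$. Hence $g_{i+P}=g_i$ and $\gamma=\kappa(b)$. In particular, (17) is an equality for every $i$.

*Step 3: a permutation.* Consider the finite set of *vertices* $(i,x)$ with $i\in\mathbb Z/P\mathbb Z$ and $x\in X_i$.

Since $N$ is odd, $\delta$ is injective on $X_i\setminus H$. For $y\in X_{i+1}$, exactly one of $y/2$ and $(y+N)/2$ lies in $X_i$. It follows that the image of $X_i\setminus H$ consists of all of $X_{i+1}\cap[k,2m)$, together with exactly one of the two points $x\pm m$ for each $x\in X_{i+1}\cap H$. Call the other one the *missing neighbour* of $x$.

Define $\pi(i,x)=(i+1,\delta x)$ for $x\notin H$. For $x\in H$, let $\pi$ keep $i$ and send $x$ to its missing neighbour. Then $\pi$ is a permutation of the vertices.

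Let $g^*$ be the maximum of $g_i(x)$ over the vertices with $x\in[0,k)\cup[2m,N)$. Let $Y$ be the set of all vertices with $g_i(x)=g^*$. By (18),
$$(i,x)\in Y,\ x\in H\ \Longrightarrow\ (i,x\pm m)\in Y\ \text{ and }\ a_i(x+m)=a_i(x-m)+2.\tag{19}$$
Hence $\pi(Y)\subset Y$. Since $Y$ is finite, $\pi^{-1}(Y)=Y$.

*Step 4: the sets $U_i$.* Let $U_i$ consist of those $u\in X_i\cap[0,k)$ for which $(i,u)$ or $(i,u+2m)$ lies in $Y$. Some $U_i$ is nonempty. For $u\in X_i\cap[0,k)$, write
$$d(u)=\mathbf 1_{\{u\ge k/2\}},\qquad u^+=2u-k\,d(u),\qquad\hat u=u+2m\,d(u).$$
Then $\delta\hat u=u^++2m\,d(u)$. Since $k$ is odd, $u\mapsto u^+$ is a bijection onto $X_{i+1}\cap[0,k)$.

Suppose $u^+\in U_{i+1}$. One of $u^+$ and $u^++2m$ is $\delta\hat u$, and the other is the missing neighbour of $u^++m$. If the missing neighbour is in $Y$, then so is its $\pi$-preimage $(i+1,u^++m)$, and then so is $(i+1,\delta\hat u)$ by (19). So in every case $(i+1,\delta\hat u)\in Y$. Therefore $(i,\hat u)\in Y$ and $u\in U_i$.

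It follows that $|U_i|\ge|U_{i+1}|$, and periodicity forces equality. This proves assertion 1 and nonemptiness. It also shows that $(i,\hat u)\in Y$ for every $u\in U_i$.

In assertion 3, we have $\hat u=u$ and $u,2u,4u\in O$. So $(i+3,8u)\in Y$, and (19) applies.

For assertion 2, extend $u\in U_i$ to a two-sided periodic sequence $u_j\in U_j$ with $u_{j+1}=u_j^+$. Put $F_j=a_j(\hat u_j)-2d(u_j)$. We claim that
$$F_j=d(u_j)+F_{j+1}.$$
If $d(u_{j+1})=d(u_j)$, this is (15). Otherwise $\hat u_{j+1}$ is a missing neighbour that lies in $Y$. Then $(j+1,u_{j+1}+m)\in Y$, and the claim follows from (15) and (19).

Put $E_j=F_j-a_j(b_j)$. Since (17) is an equality,
$$E_j-E_{j+1}=d(u_j)-\mathbf 1_{\{b_j\ge m\}}.\tag{20}$$
If $d(u_j)=0$, then $|E_j|=|a_j(u_j)-a_j(b_j)|\le|\log_rC|$. Such indices recur periodically, since $u^+<u$ whenever $d(u)=1$. By (20), $E$ changes by at most 1 per step and is nonincreasing along runs of ones. Hence $|E_j|\le|\log_rC|+1$ for all $j$. Summing (20) proves assertion 2 with $C_0=2|\log_rC|+2$. ∎

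## 7. Odd denominators: conclusion

### 7.1. Families of periodic points

Put $\theta=k/m\in(0,1)$. Since $k$ is odd, $\theta\ne2/5$ and $\theta\ne2/3$. If $\theta=1/3$, then $(m,N)=(3,7)$, and the cycle $1\to2\to4\to1$ contradicts Corollary 5.

For a word of length $L$ in the letters $O,H,R$, consider the points whose first $L$ iterates (starting with the point itself) lie in the indicated sets. The map $T^L$ sends these points affinely onto an interval, as follows.

| Word | Image |
|---|---|
| $OH$ | $[0,2k)$ |
| $HO$ | $[0,\min\{2m,4k\})$ |
| $RO$ | $[2k,2m)$ |
| $OR$, $OOR$, $ROR$ | $[k,2m-k)$ |

We use five pairs of words. On the two words of a pair, $T^Lx$ equals $2^Lx-c_0$ and $2^Lx-c_1$ respectively.

| Family | Range | Words | $c_0,\ c_1$ |
|---|---|---|---|
| I | $\theta<1/3$ | $OOR,\ ROR$ | $N,\ 5N$ |
| II | $1/3<\theta<2/5$ | $OR,\ RO$ | $N,\ 2N$ |
| III | $2/5<\theta<2/3$ | $OR,\ HO$ | $N,\ 4m$ |
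| IV | $2/5<\theta<2/3$ | $OH,\ OR$ | $2m,\ N$ |
| V | $2/3<\theta<1$ | $OH,\ HO$ | $2m,\ 4m$ |

In each row, the interval $[c_0/(2^L-1),\,c_1/(2^L-1)]$ lies in the images of both words, as one checks by substituting $N=2m+k$. Hence for every *code* $\tau\in\{0,1\}^{\mathbb N}$, the point
$$b(\tau)=\sum_{n\ge1}c_{\tau_n}2^{-Ln}$$
follows the words prescribed by $\tau$, and $T^L$ shifts the code. Periodic codes give periodic points.

If the orbit of a periodic point $b$ avoids $H$, then $N-b$ is periodic with $O$ and $R$ exchanged, by Corollary 5. So $N-b$ is a partner of $b$. This applies to family I.

In families II–V, every periodic point has $\kappa=1/2$. Points with complementary codes have sum $(c_0+c_1)/3$, so they are partners if $3\mid c_0+c_1$. This always holds in II and V.

The points $c_0/3$ and $c_1/3$ in these families are periodic, so $3\nmid c_0c_1$. Thus for $2/5<\theta<2/3$ we have $3\nmid mN$, and one of $N+4m$ and $N+2m$ is divisible by 3. In the first case, which is equivalent to $3\mid k$, we use family III. In the second we use family IV.

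For every $\theta$ we have now selected a family in which all periodic points have partners.

### 7.2. Bad residues

Call a residue $j$ mod $k$ *bad* if $\phi((b+j)/k)\ne\kappa(b)$ for some periodic point $b$ of the selected family. Let $\Gamma$ be the group generated by the two permutations
$$j\mapsto2^Lj+c_0,\qquad j\mapsto2^Lj+c_1$$
of $\mathbb Z/k\mathbb Z$. Since $\Gamma$ is finite, each of its elements is a composition of these two maps.

**Lemma 7.** *Every finite binary word begins the code of a periodic point $b$ such that, for each $u\in U_0$, the $\Gamma$-orbit of the residue $u-b$ contains no bad residue. In particular, if $\gcd(c_1-c_0,k)=1$, then no residue is bad.*

*Proof.* Let $j$ be bad, with witness $\tilde b$. Choose $n$ with
$$|\sigma_n((\tilde b+j)/k)-W_n(\tilde b)|>C_0.$$
By Corollary 5, $(\tilde b+j)/k$ is not dyadic. So the same inequality holds for every point of the family whose code begins with a sufficiently long prefix $\tau^{(j)}$ of the code of $\tilde b$.

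Now let $b=b(\tau)$ be periodic, and follow $u\in U_0$ under doubling mod $k$. The residue $j=u_{Li}-b_{Li}$ becomes $2^Lj+c_{\tau_{i+1}}$ after the next $L$ steps. By Proposition 6(2), it cannot equal a bad $j$ at a time when the code continues with $\tau^{(j)}$.

Starting from the given word, treat in turn each initial residue whose $\Gamma$-orbit contains a bad $j$. Append a word that takes the current image of this residue to $j$, and then append $\tau^{(j)}$. Repeating the final word periodically excludes all these initial residues.

Finally, $\Gamma$ contains translation by $c_1-c_0$. So it is transitive when $\gcd(c_1-c_0,k)=1$. Since $U_0\neq\emptyset$, the last assertion follows. ∎

In families I, II, III and V, the difference $c_1-c_0$ is $4N$, $N$, $2m-k$ and $2m$ respectively. So these families have no bad residues.

### 7.3. Family I

Take $b=N/7$, for which $\kappa(b)=1/3$. Then $\phi((b+j)/k)=1/3$ for every $j$.

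The $(i+1)$st binary digit of $x$ is $2\{2^ix\}-\{2^{i+1}x\}$. So $\phi(x)$ is the long-run average of $\{2^ix\}$. We have $\sum_{j=0}^{k-1}\{(y+j)/k\}=\{y\}+(k-1)/2$ for all $y$. Since $k$ is odd, this gives
$$\frac k3=\sum_{j=0}^{k-1}\phi\Big(\frac{b+j}k\Big)=\phi(b)+\frac{k-1}2.$$
By Corollary 5, $\phi(b)>0$. Hence $k=1$, so $N=2m+1\ge9$ and $H=[m,m+1)$.

Let $\xi\in(0,1)$ be a rational with odd denominator such that every $2^i\xi$ is at distance more than $1/N$ from $\mathbb Z$. Then the orbit of $N\xi$ under doubling mod $N$ avoids $H$. So $N\xi$ is a periodic point with a partner, and $\kappa(N\xi)=\phi(\xi)$. Proposition 6(2) gives
$$\phi(N\xi)=\phi(\xi).\tag{21}$$
Taking $\xi=1/(2^n-1)$, we obtain:

$(*)$ If $n\ge2$ and $2^n-1<N$, then $N\bmod(2^n-1)$ has exactly one binary 1.

The number $N+1$ is not a power of two, since otherwise $1\to2\to\cdots\to m+1\to1$ would be an integer cycle. So $2^l<N<2^{l+1}-1$ for some $l\ge3$.

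- By $(*)$ with $n=l$, we have $N=2^l-1+2^i$ with $1\le i\le l-1$.
- Then $N\equiv1+2^i\pmod{2^{l-1}-1}$, so $(*)$ with $n=l-1$ forces $i=l-1$. Thus $N=3\cdot2^{l-1}-1$.
- If $l\ge5$, then $N\bmod(2^{l-2}-1)=5$, contrary to $(*)$.

This leaves $N=11$ and $N=23$. For these, (21) applies to $\xi=3/31$, which has $\phi(\xi)=2/5$. But $\phi(33/31)=1/5$ and $\phi(69/31)=3/5$. This is a contradiction.

### 7.4. Families II, III and V

Let $\Xi$ be the set of numbers in $(0,1)$ with a purely periodic base-4 expansion using only the digits 1 and 2. Put $c=c_1-c_0$. Since $3\mid c_0+c_1$, we have $c\equiv c_0\not\equiv0\pmod3$. Therefore
$$b(\tau)\equiv c\,\xi\pmod1,\qquad\text{where }\xi=\sum_{n\geq1}(1+\tau_n)4^{-n}.$$
As no residue is bad,
$$\phi\Big(\frac{c\xi+j}k\Big)=\frac12\qquad(\xi\in\Xi,\ j\in\mathbb Z).\tag{22}$$
In all three families $k\ge3$. Let $\nu$ denote the 2-adic valuation.

**Lemma 8.** *Let $e$ be an integer with $0<e<3k$ and $e\equiv-c\pmod3$. Then*
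$$\sum_{e'}\nu(e')=\sum_{e'}\nu(c-e'),$$
*where $e'$ runs over the integers in $(0,c)$ congruent to $e$ mod $3k$.*

*Proof.* Put $x_0=1-e/(3k)$ and $x_1=x_0+c/(3k)$. Neither is an integer. The sums have $h=\lfloor x_1\rfloor$ terms. Take a large even $n$ with $2^n\equiv1\pmod{3k}$, and put
$$x=x_0+\frac{x_1-x_0}{2^n+1}.$$
The numbers $x_0$, $x_1$ and $x$ have the form in (22), with $\xi=\frac13$, $\frac23$ and $\frac13+\frac1{3(2^n+1)}$ respectively. The last value corresponds to the code that repeats $n/2$ zeros followed by $n/2$ ones.

The repeating binary blocks of length $n$ of $x_0$ and $\{x_1\}$ are the integers $A_0=(2^n-1)x_0$ and $A_1=(2^n-1)\{x_1\}$. A direct computation gives
$$(2^{2n}-1)x=2^n(A_0+h)+(A_1-h).$$
For large $n$, both $A_0+h$ and $A_1-h$ lie in $(0,2^n-1)$. So (22) gives
$$\sigma(A_0+h)+\sigma(A_1-h)=n=\sigma(A_0)+\sigma(A_1).$$
Since $\sigma(A)-\sigma(A-1)=1-\nu(A)$, this says that
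$$\sum_{i=0}^{h-1}\nu(A_0+1+i)=\sum_{i=0}^{h-1}\nu(A_1-h+1+i).$$
Modulo $2^n$ we have
$$3k(A_0+1+i)\equiv e+3ki,\qquad 3k(A_1-h+1+i)\equiv e+3ki-c.$$
As $3k$ is odd and $n$ is large, the lemma follows. ∎

**Family II.** Here $c=N\in(6k,7k)$. The interval $[k,3k)$ contains integers $e\equiv-c\pmod3$ of both parities. For each of them, the sums run over $e$ and $e+3k$.

- For even $e$, Lemma 8 gives $\nu(e)=\nu(N-3k-e)\ge1$, so $4\mid N-3k$.
- For odd $e$, it gives $\nu(e+3k)=\nu(N-e)\ge1$, so $4\mid N+3k$.

Thus $4\mid6k$, which is a contradiction.

**Family III.** Here $c=2m-k\in(2k,4k)$ is odd. Choose $e\in(k,2k]$ with $e\equiv-c\pmod3$. The sums have one term, so $\nu(e)=\nu(c-e)$. This is impossible for odd $c$.

**Family V.** Here $c=2m<3k$. Write $c=2^lc'$ with $c'$ odd.

Suppose $c'>1$. Choose $e\in\{2^l,2^{l+1}\}$ with $e\equiv-c\pmod3$. Again the sums have one term, so $\nu(e)=\nu(c-e)\ge l$. This forces $\nu(c)>l$, a contradiction.

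Suppose $c'=1$. Since $\phi$ is invariant under doubling, (22) gives $\phi((\xi+j)/k)=1/2$ for all $\xi\in\Xi$ and all $j$. Form the directed graph on $\{0,\dots,k-1\}$ with edges
$$j\to(4j+d)\bmod k,\qquad d\in\{1,2\},$$
and give such an edge the weight $\sigma(\lfloor(4j+d)/k\rfloor)-1$. The graph is strongly connected, because its two edge maps are permutations that differ by translation by 1.

Along a closed walk from $j$, the quotients $\lfloor(4j+d)/k\rfloor$ form a base-4 period of $(\xi+j)/k$, where $\xi$ repeats the digits $d$ used. So every closed walk has weight zero. Hence there is a function $\Phi$ on the vertices such that each edge $j\to j'$ has weight $\Phi(j)-\Phi(j')$.

For $0\le i\le k-2$, choose $j$ with $4j+1\equiv i\pmod k$. The two edges from $j$ end at $i$ and $i+1$ and have the same quotient. So $\Phi$ is constant, and all weights vanish. But the edge $0\to1$ has weight $-1$. This is a contradiction.

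### 7.5. Family IV

Here $j_0=(k-2m)/3$ is an integer, and
$$\frac{b(\tau)+j}k=z_j+\sum_{n\ge1}\tau_n4^{-n},\qquad z_j=\frac13+\frac{j-j_0}k.$$

We first show that every $j\not\equiv j_0\pmod k$ is bad. Suppose $j$ is not bad. The base-4 expansion of $\{z_j\}$ is purely periodic. Let $\tau_n=1$ exactly when its $n$th digit is even. Then $\{z_j\}+\sum\tau_n4^{-n}$ has all its digits in $\{1,3\}$. Since it has $\phi=1/2$, all these digits equal 1. So the digits of $\{z_j\}$ lie in $\{0,1\}$. The zero code gives $\phi(z_j)=1/2$, so they all equal 1. Hence $\{z_j\}=1/3$ and $j\equiv j_0$.

Apply Lemma 7 to the word $1,1,1$ if $m\ge2k$, and to the word $1,1,0$ if $m<2k$. For the resulting code $\tau$, put $\xi=\sum(1+\tau_n)4^{-n}$ and $\xi'=\{16\xi\}$. Only the residue $j_0$ can occur, so $U_0=\{k\xi\}$. By Proposition 6(1),
$$U_1=\{u\}\ \text{ with }\ u=\frac{k(2+\xi')}8<\frac k2,\qquad U_4=\{k\xi'\}.$$

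We have $3/2<m/k<5/2$. Also $\xi'>1/2$ if $m\ge2k$, and $\xi'<1/2$ otherwise. In both cases $8u\in H$. Proposition 6(3) now gives $k(2+\xi')-m=k\xi'$. So $m=2k$, that is, $(m,N)=(2,5)$.

In this last case $H=[2,3)$. Put $A=B(2)>0$. By (1) and (3),
$$B(\tfrac14)=B(\tfrac12)=B(1)=A,\qquad B(\tfrac{17}4)=r^2A,\qquad B(\tfrac92)=r^3A.$$
Therefore
$$B(\tfrac5{16})=B(\tfrac52)=p(1+r^2)A,\qquad B(4+\tfrac5{16})=r^2B(\tfrac94)=r^2p(1+r)A.$$
But (4) at $x=2+\frac5{16}$ gives $B(4+\frac5{16})\le r^2B(\frac5{16})$. This says $r\le r^2$, which is false.

Every case has led to a contradiction. This proves Theorem 1(a). ∎

## 8. Proof of Theorem 1(b)

Return to the goal 1, and put $h_\pm(f)=f\pm s(f)$. Let $I$ be the set of fortunes $f$ at which the inequality in (a) holds for some $\epsilon$. It is nonempty by (a), and open because $Q$ is continuous.

Let $S$ be the set of fortunes that some finite, possibly empty, composition of $h_+$ and $h_-$ sends into $I$. Then $S$ is open. From $f\in S$, play boldly until the first visit to $I$, make an improving bet there, and then play boldly again. The visit has positive probability, so this strategy is strictly better than bold play.

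It remains to show that $Z=[0,1]\setminus S$ has Lebesgue measure $|Z|=0$. We have $h_\pm(Z)\subset Z$. The maps $h_\pm$ are nondecreasing and piecewise linear, they fix 0 and 1, and $h_+'+h_-'=2$. Hence, almost everywhere,
$$2\cdot\mathbf 1_Z\le h_+'\,(\mathbf 1_Z\circ h_+)+h_-'\,(\mathbf 1_Z\circ h_-).$$
Both sides have integral $2|Z|$, so they are equal almost everywhere.

Put $\rho(f)=|Z\cap[0,f]|-|Z|f$. Integrating the equality from 0 to $f$ gives
$$2\rho(f)=\rho(h_+(f))+\rho(h_-(f)),\qquad\rho(0)=\rho(1)=0.$$
So $\rho$ evaluated along bold play with a fair coin is a bounded martingale. That chain is absorbed in $\{0,1\}$ almost surely, by the estimate at the start of Section 2. Hence $\rho=0$, which means that $|Z\cap J|=|Z|\,|J|$ for every interval $J$. Taking $J\subset I$ gives $|Z|=0$. ∎

**Remark.** "Almost every" cannot in general be replaced by "every". If $\ell>1/3$, bold play from $f=1/3$ never meets the limit, so it is optimal from that fortune by [2].

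## References

1. M.-R. Chen, P.-S. Chung, S.-R. Hsiau and Y.-C. Yao, On nonoptimality of bold play for subfair red-and-black with a rational-valued house limit, *J. Appl. Probab.* 45 (2008), 1024–1038.
2. L. E. Dubins and L. J. Savage, *How to Gamble If You Must: Inequalities for Stochastic Processes*, McGraw-Hill, 1965.
3. D. C. Heath, W. E. Pruitt and W. D. Sudderth, Subfair red-and-black with a limit, *Proc. Amer. Math. Soc.* 35 (1972), 555–560.
4. J. Schweinsberg, Improving on bold play when the gambler is restricted, *J. Appl. Probab.* 42 (2005); arXiv:math/0412362.
5. J. E. Wilkins, The bold strategy in presence of house limit, *Proc. Amer. Math. Soc.* 32 (1972), 567–570.
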